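\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[A short proof for the quadratic SNLW and SNLH]
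{The quadratic stochastic wave and heat equations:\\ one short proof of both thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quadratic stochastic nonlinear wave equation (SNLW) and heat equation (SNLH) on the two-dimensional torus, driven by $\al>0$ derivatives of a space-time white noise. Oh and Okamoto (2021) proved that these equations are locally well-posed for $\al<\frac12$ and $\al<1$, respectively, and that the second order stochastic term diverges for all other $\al$. We give a short proof of their theorem which treats the two equations together. The construction of the stochastic terms, including the third order term, is reduced to one bound on the interaction of two Fourier modes. A single contraction argument then gives well-posedness, and the divergence is read off from the spatial mean.
\end{abstract}

\maketitle
\tableofcontents

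\section{Introduction}\label{SEC:1}

\subsection{Two singular stochastic PDEs}

This paper concerns the stochastic nonlinear wave equation (SNLW)
\begin{equation}\label{SNLW}
\dt^2u+(1-\Delta)u+u^2=\jb{\nabla}^\al\xi,\qquad (u,\dt u)|_{t=0}=(u_0,u_1),
\end{equation}
and the stochastic nonlinear heat equation (SNLH)
\begin{equation}\label{SNLH}
\dt u+(1-\Delta)u+u^2=\jb{\nabla}^\al\xi,\qquad u|_{t=0}=u_0,
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$. Here $\al>0$, $\jb{\,\cdot\,}=(1+|\cdot|^2)^{1/2}$, and $\xi$ is a space-time white noise.

For $\al=0$, local well-posedness is due to Da Prato and Debussche \cite{DPD} in the heat case and to Gubinelli, Koch, and Oh \cite{GKO} in the wave case. Deya \cite{Deya} treated the wave equation with rougher, fractional noises by expanding the solution to a higher order. Oh and Okamoto \cite{OO} then determined how far such expansions reach for \eqref{SNLW} and \eqref{SNLH}. Their main result, \cite[``Theorem'' 1.1]{OO}, can be summarized as follows.

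\begin{theorem}[Oh--Okamoto]\label{THM:1}
Set $\g=1$ for SNLW and $\g=2$ for SNLH. If $0<\al<\frac\g2$, the renormalized equation is locally well-posed. If $\al\ge\frac\g2$, it is ill-posed in the sense that the second order stochastic term diverges almost surely as a distribution-valued function of time.
\end{theorem}

Our aim is to give a simpler proof of this theorem. Its precise content is Theorem~\ref{THM:wave}, Propositions \ref{PROP:wave} and \ref{PROP:heat}, and Theorem \ref{THM:heat} below. These contain, in order, Theorem 1.3, Propositions 1.6 and 1.9, and Theorem 1.10 of \cite{OO}.

We use one notation for both equations. Let $e_n(x)=e^{in\cdot x}$ and write $\xi=\frac1{2\pi}\sum_{n\in\Z^2}\dot b_ne_n$. The $b_n$ are two-sided complex Brownian motions with $\E|b_n(t)|^2=|t|$, independent apart from the relation $b_{-n}=\overline{b_n}$. Set
\begin{align*}
&\text{wave case:} & L&=\dt^2+1-\Delta, & K_n(t)&=\jb n^{-1}\sin(t\jb n), & t_0&=0,\\
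&\text{heat case:} & L&=\dt+1-\Delta, & K_n(t)&=e^{-t\jb n^2}, & t_0&=-\infty.
\end{align*}
Let $K(t)$ be the Fourier multiplier with symbol $K_n(t)$, and let $\I f(t)=\int_0^tK(t-r)f(r)\,dr$. The truncated stochastic convolution is
\[
\Psi_N=\sum_{|k|\le N}\psi_ke_k,\qquad
\psi_k(t)=\frac{\jb k^\al}{2\pi}\int_{t_0}^tK_k(t-r)\,db_k(r).
\]
Its variance $\kappa_N(t)=\E[\Psi_N(t,x)^2]$ tends to infinity for each $t>0$ and is independent of $t$ in the heat case; see \eqref{cov}. The Wick square and the second and third order terms are
\[
W_N=\Psi_N^2-\kappa_N,\qquad Y_N=\I W_N,\qquad Z_N=Y_N\Psi_N.
\]
With $\pi_N$ the projection onto the frequencies $|n|\le N$, the renormalized equation is
\begin{equation}\label{EQN}
Lu_N+u_N^2-\kappa_N=\jb\nabla^\al\pi_N\xi .
\end{equation}
It is understood in the Duhamel formulation, with the initial data in \eqref{SNLW} or \eqref{SNLH}.

\subsection{The wave equation}

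The first statement is essentially due to Deya \cite{Deya}.

\begin{theorem}\label{THM:wave}
Let $0<\al<\frac12$, $s>\al$, and $(u_0,u_1)\in H^s\times H^{s-1}$. There is an almost surely positive stopping time $T$ such that, almost surely, the solutions $u_N$ of \eqref{EQN} exist on $[0,T]$ and converge in $C([0,T];H^{-\al-\eps})$ for every $\eps>0$.
\end{theorem}

\begin{proposition}\label{PROP:wave}
In the wave case, let $\al\ge\frac12$ and $T>0$. Then $Y_N$ almost surely diverges in $C([0,T];\mathcal D'(\T^2))$.
\end{proposition}

\subsection{The heat equation}

Here the Wick square and the second order term have different thresholds. We write $\CC^s=B^s_{\infty,\infty}(\T^2)$.

\begin{proposition}\label{PROP:heat}
In the heat case, the following hold almost surely for any $T,\eps>0$.

\textup{(i)} $W_N$ converges in $C([0,T];\CC^{-2\al-\eps})$ if $0<\al<\frac12$, and diverges in $C([0,T];\mathcal D'(\T^2))$ if $\al\ge\frac12$.

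\textup{(ii)} $Y_N$ converges in $C([0,T];\CC^{2-2\al-\eps})$ if $0<\al<1$, and diverges in $C([0,T];\mathcal D'(\T^2))$ if $\al\ge1$.
\end{proposition}

\begin{theorem}\label{THM:heat}
Let $0<\al<1$, $s>-1$, and $u_0\in\CC^s$. There is an almost surely positive stopping time $T$ such that, almost surely, the solutions $u_N$ of \eqref{EQN} exist on $[0,T]$ and $u_N-K(\cdot)u_0$ converges in $C([0,T];\CC^{-\al-\eps})$ for every $\eps>0$. In particular, $u_N$ converges in this space whenever $s>-\al-\eps$.
\end{theorem}

We subtract the free evolution only because $u_0$ need not belong to every $\CC^{-\al-\eps}$. In both theorems the limit has the form $u=\Psi-Y+v$. Uniqueness of $v$ and its continuous dependence on the data are part of Proposition \ref{PROP:det}.

\subsection{The argument and its relation to earlier work}

We keep the second order expansion of \cite{Deya,OO}. It is already known that the multilinear smoothing proved in \cite{OO} is not needed for Theorem \ref{THM:wave}; see \cite[Remarks 3.5 and 4.2]{OO}. The recent paper \cite[Subsection~1.1]{LLLOT} makes the same point for random initial data, referring to the method of \cite{OPT}. The simplest earlier proof of Theorem \ref{THM:1} that we know is therefore that of \cite{OO} with the smoothing estimates removed. For each equation in turn, it estimates $Y_N$, splits the resonant part of $Z_N$ into five pieces to be estimated separately, and runs a contraction argument. It also needs time-difference and Cauchy versions of the stochastic estimates.

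We simplify this proof in four ways.

\smallskip\noindent
(a) \emph{One bilinear bound replaces the separate estimates.} The contribution $y_{k,\ell}$ of two modes $k,\ell$ to $Y_N$ satisfies
\begin{equation}\label{key}
\|y_{k,\ell}(t)\|_{L^2(\Omega)}\les\jb{k+\ell}^{-1}\jb k^{\al-\g}\jb\ell^{\al-1}.
\end{equation}
This is just Schur's test, and it holds whichever of $k$ and $\ell$ is larger. The main observation is that \eqref{key} also controls $Z_N=\sum y_{k,\ell}\psi_me_{k+\ell+m}$. The terms with $m\in\{-k,-\ell\}$ are absolutely summable at each output frequency when $\al<\frac\g2$, and the others are essentially orthogonal. So we neither isolate a resonant product nor compute a Wick contraction for $Z_N$.

\smallskip\noindent
(b) \emph{No sharp time-difference estimate is needed.} Raising $\al$ slightly gives a rate of convergence at a fixed point $(t,x)$. By Lemma \ref{LEM:conv}, any H\"older bound of polynomial growth in $N$ upgrades this rate to almost sure uniform convergence.

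\smallskip\noindent
(c) \emph{One contraction covers both equations and all $\al<\frac\g2$.} We use norms that are integrated in time, so rough data for SNLH require no time weights.

\smallskip\noindent
(d) \emph{The divergence is proved at frequency zero.} There the variance is explicit, and a characteristic function replaces the three-series theorem and the zero-one law.

\smallskip
The tools themselves are classical. Separating paired from unpaired frequencies goes back at least to Bourgain \cite{Bo}, and is used in \cite{GKO2,OO}. Lemma \ref{LEM:conv} is a variant of the usual combination of hypercontractivity with Kolmogorov's criterion; compare \cite[Proposition~3.6]{MWX}. That the divergence is caused by the variance of the high-to-low interaction is the insight of \cite{OO}. We use no result from these papers.

\begin{remark}
We do not reprove the multilinear smoothing of \cite[Proposition 1.4]{OO}, which is not part of Theorem \ref{THM:1}. Such smoothing is essential beyond the threshold in \cite{LLLOT}, where, following Hairer \cite{Hairer}, the randomness is multiplied by a vanishing constant. See \cite{OT} for a discussion of variance blowup as a form of ill-posedness.
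\end{remark}

Section \ref{SEC:2} collects elementary lemmas. Section \ref{SEC:3} proves Theorems \ref{THM:wave} and \ref{THM:heat}, given the convergence of the stochastic terms. Section \ref{SEC:4} proves that convergence, together with Propositions \ref{PROP:wave} and \ref{PROP:heat}.

\section{Basic lemmas}\label{SEC:2}

\subsection{Notations and deterministic estimates}

We abbreviate $C([0,T];V)$ to $C_TV$ and $L^p([0,T];V)$ to $L^p_TV$. Let $\PP_j$, $j\ge0$, be smooth Littlewood--Paley projectors, with $\PP_j$ supported in $2^{j-1}\le|n|\le2^{j+1}$ for $j\geq 1$ and $\PP_0$ in $|n|\le 2$. Set $\|f\|_{B^s_{p,\infty}}=\sup_j2^{js}\|\PP_jf\|_{L^p}$. We recall that $\|f\|_{\CC^s}\les\|\jb\nabla^sf\|_{L^\infty}$, that $H^s$ and $\CC^s$ embed in $B^s_{2,\infty}$, and that $B^s_{2,\infty}\subset H^{s'}$ for $s'<s$.

In the heat case, $\|\PP_jK(t)f\|_{L^\infty}\les e^{-ct4^j}\|\PP_jf\|_{L^\infty}$ for some $c>0$; see \cite[Lemma 2.4]{BCD}. Hence $K(t)$ is bounded on $\CC^s$ uniformly in $t\ge0$, and $K(\cdot)f\in C_T\CC^{s'}$ for $f\in\CC^s$ and $s'<s$. The same bound gives, for $\s>0$,
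\begin{equation}\label{heat}
\|K(t)f\|_{\CC^\s}\les t^{-\s}\|f\|_{\CC^{-\s}},\qquad
\|K(t)f\|_{L^\infty}\les t^{-\s/2}\|f\|_{\CC^{-\s}}.
\end{equation}

We need one standard product estimate and two sums.

\begin{lemma}\label{LEM:prod}
Let $0<\be<\s$ and $1\le p\le\infty$. The product $fg=\sum_i(\PP_if)g$ satisfies
$\|fg\|_{B^{-\be}_{p,\infty}}\les\|f\|_{B^\s_{p,\infty}}\|g\|_{\CC^{-\be}}$.
\end{lemma}

\begin{proof}
Only the blocks $\PP_mg$ with $m\le i+j+3$ contribute to $\PP_j((\PP_if)g)$. The $L^p$-norm of this function is therefore $\les2^{-i\s}2^{(i+j)\be}\|f\|_{B^\s_{p,\infty}}\|g\|_{\CC^{-\be}}$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{LEM:sum}
\textup{(i)} If $\mu,\nu\ge0$ and $\mu+\nu>2$, then $\sup_{n\in\Z^2}\sum_{k\in\Z^2}\jb k^{-\mu}\jb{k+n}^{-\nu}<\infty$.

\textup{(ii)} If $a>0$ and $0\le s<\g-2a$, then
$\sum_{|\ell|\le|k|}\jb{k+\ell}^{2s-2}\jb k^{2a-2\g}\jb\ell^{2a-2}<\infty$.
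\end{lemma}

\begin{proof}
In (i), the summand is at most $\jb k^{-\mu-\nu}+\jb{k+n}^{-\mu-\nu}$. In (ii), set $\eta=\g-2a-s>0$, so that $2\g-2a=(2s+\eta)+(2a+\eta)$. Since $\jb{k+\ell}\les\jb k$ and $\jb\ell\le\jb k$, the summand is $\les\jb{k+\ell}^{-2-\eta}\jb\ell^{-2-\eta}$.
\end{proof}

\subsection{Tools from Gaussian analysis}

We write $\|\cdot\|_p$ for the $L^p(\Omega)$-norm, $\mathcal H_d$ for the $d$th Wiener chaos of $\xi$, and $\mathcal H_{\le3}=\mathcal H_0\oplus\dots\oplus\mathcal H_3$. We use four textbook facts.

\begin{itemize}
\item \emph{Wick's formula} \cite[Theorem 3.9]{Janson}. Wick products of centered jointly Gaussian variables, real or complex, satisfy
\begin{equation}\label{wick}
\E\big[{:}g_1\cdots g_d{:}\ {:}g'_1\cdots g'_d{:}\big]=\sum_{\pi\in S_d}\prod_{j=1}^d\E[g_jg'_{\pi(j)}].
\end{equation}
Here ${:}g_1g_2{:}=g_1g_2-\E[g_1g_2]$ and ${:}g_1g_2g_3{:}={:}g_1g_2{:}\,g_3-\E[g_1g_3]g_2-\E[g_2g_3]g_1$.

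\item \emph{Hypercontractivity} \cite[Theorem 5.10]{Janson}. On $\mathcal H_{\le3}$ we have $\|X\|_p\les_p\|X\|_2$ for $p<\infty$.

\item \emph{Diagonalization} \cite[Theorem 6.1]{Janson}. A real element of $\mathcal H_2$ has the form $\sum_j\lambda_j(g_j^2-1)$, with independent standard real Gaussians $g_j$ and $\sum_j\lambda_j^2<\infty$.

\item \emph{Kolmogorov's criterion} \cite[Theorem 1.4.1]{Kunita}. Let $X$ be a continuous random field on a compact box in $\R^3$. If $\|X(z)\|_p\le B$ and $\|X(z)-X(z')\|_p\le B|z-z'|^\eta$ with $0<\eta\le 1$ and $p\eta>3$, then $\|\sup_z|X(z)|\|_p\les B$.
\end{itemize}

\begin{lemma}\label{LEM:conv}
Let $X_N$, $N\in\N$, be continuous random fields on $[0,T]\times\T^2$ with $X_N(z)\in\mathcal H_{\le3}$. Suppose that for some $\dl,A>0$, uniformly in $z,z'$ and $M\ge N$,
\begin{align}
\|X_M(z)-X_N(z)\|_2&\les N^{-\dl},\label{rate}\\
\|X_N(z)-X_N(z')\|_2&\les N^A|z-z'|^{1/2}.\label{crude}
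\end{align}
Then $X_N$ converges uniformly, almost surely.
\end{lemma}

\begin{proof}
Let $N\le M\le2N$ and $X=X_M-X_N$. With $\eta=\frac{\dl}{4(\dl+A)}$, we have
\[
\|X(z)-X(z')\|_2\les\min\big(N^{-\dl},N^A|z-z'|^{1/2}\big)\le N^{-\dl/2}|z-z'|^\eta .
\]
Hypercontractivity and Kolmogorov's criterion give $\E\sup_z|X(z)|^p\les N^{-p\dl/2}$ for large $p$. Thus $S_j=\max_{2^j\le M\le2^{j+1}}\sup_z|X_M(z)-X_{2^j}(z)|$ satisfies $\|S_j\|_p\les2^{j/p-j\dl/2}$. Taking $p>2/\dl$, we obtain $\sum_jS_j<\infty$ almost surely.
\end{proof}

\begin{lemma}\label{LEM:div}
If $Q_N\in\mathcal H_2$ are real and $\E Q_N^2\to\infty$, then $\limsup_N|Q_N|=\infty$ almost surely.
\end{lemma}

\begin{proof}
For $Q=\sum_j\lambda_j(g_j^2-1)$ we have $\E Q^2=2\sum_j\lambda_j^2$, and so
\[
|\E e^{i\tau Q}|=\prod_j(1+4\tau^2\lambda_j^2)^{-1/4}\le(1+2\tau^2\,\E Q^2)^{-1/4}.
\]
By dominated convergence, $\E e^{-Q_N^2/2}=\frac1{\sqrt{2\pi}}\int_\R\E[e^{i\tau Q_N}]e^{-\tau^2/2}d\tau\to0$. Fatou's lemma gives $\liminf_Ne^{-Q_N^2/2}=0$ almost surely.
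\end{proof}

\section{Local well-posedness of both equations}\label{SEC:3}

\subsection{Reformulation of the problem}

The following proposition is proved in Section \ref{SEC:4}. It includes the convergence statements of Proposition \ref{PROP:heat}.

\begin{proposition}\label{PROP:sto}
Let $0<\al<\frac\g2$. Almost surely, for all $T,\eps>0$, the sequences $\Psi_N$ and $Z_N$ converge in $C_T\CC^{-\al-\eps}$, and $Y_N$ converges in $C_T\CC^{\g-2\al-\eps}$. If $\al<\frac12$, then also $W_N$ converges in $C_T\CC^{-2\al-\eps}$.
\end{proposition}

In particular, $Y_N$ converges in $C_TL^\infty$. Write $u_N=\Psi_N-Y_N+v_N$. Then
\[
u_N^2-\kappa_N=W_N-2Z_N+2v_N\Psi_N+(v_N-Y_N)^2 .
\]
Hence $u_N$ solves \eqref{EQN} if and only if $v_N$ solves
\begin{equation}\label{EQv}
v=h+\I F(v),\qquad F(v)=2Z-2v\Psi-(v-Y)^2,
\end{equation}
with $(\Psi,Y,Z)=(\Psi_N,Y_N,Z_N)$. Here $h=\cos(t\jb\nabla)u_0+K(t)u_1$ in the wave case, and $h=K(t)(u_0-\Psi(0))$ in the heat case.

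\subsection{The contraction argument}

Fix $0<\be<\s<\frac\g2$. We choose a space $E$ for the initial data, spaces $V$ and $L^q$ for the solution, and a space $U$ for the forcing:
\[
\begin{array}{c|cccc}
 & E & V & q & U\\ \hline
\text{wave} & H^\s\times H^{\s-1} & H^\s & 4/(2-\s) & H^{\s-1}\\
\text{heat} & \CC^{-\s} & \CC^\s & \infty & \CC^{-\s}
\end{array}
\]
In both cases $\CC^{-\be}\subset U$ and, for $0<t\le1$,
\begin{gather}
\|fg\|_U\les\|f\|_V\|g\|_{\CC^{-\be}},\qquad \|fg\|_U\les\|f\|_{L^q}\|g\|_{L^q},\label{A1}\\
\|K(t)f\|_V\les t^{-\s}\|f\|_U,\qquad \|K(t)f\|_{L^q}\les t^{-\s/2}\|f\|_U.\label{A2}
\end{gather}
In the heat case these follow from Lemma \ref{LEM:prod}, the embedding $L^\infty\subset U$, and \eqref{heat}. In the wave case $B^{-\be}_{2,\infty}\subset U$ because $\be+\s<1$, so Lemma \ref{LEM:prod} gives the first bound. The other three follow from Sobolev's embeddings $L^{q/2}\subset U$ and $V\subset L^q$, and from $\|K(t)f\|_V\le\|f\|_U$.

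Let $\vec u_0$ denote the initial data. For a deterministic enhanced data set $\Xi=(\vec u_0,\Psi,Y,Z)$, set
\[
\|\Xi\|_T=\|\vec u_0\|_E+\|\Psi\|_{C_T\CC^{-\be}}+\|Y\|_{C_TL^\infty}+\|Z\|_{C_T\CC^{-\be}} .
\]
We solve \eqref{EQv} in $\mathcal X_T=L^1_TV\cap L^2_TL^q$. Let $\theta=\frac{1-\s}2>0$.

\begin{proposition}\label{PROP:det}
There is $C_0\ge1$ with the following property. Let $R\ge1$ and $T>0$ satisfy $C_0T^\theta R^2\le1$. If $\|\Xi\|_T\le R$, then \eqref{EQv} has a unique solution $v\in\mathcal X_T$. Moreover, the map $\Xi\mapsto(v,F(v))\in\mathcal X_T\times L^1_TU$ is Lipschitz on the ball $\|\Xi\|_T\le R$.
\end{proposition}

\begin{proof}
Since $\s<1$ and $T\le1$, \eqref{A2} gives $\|K(\cdot)f\|_{\mathcal X_T}\les T^\theta\|f\|_U$. Using Minkowski's inequality, and in the wave case the boundedness of $\cos(t\jb\nabla)$ on $V$, we obtain
\[
\|\I f\|_{\mathcal X_T}\les T^\theta\|f\|_{L^1_TU},\qquad \|h\|_{\mathcal X_T}\les T^\theta\|\Xi\|_T .
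\]
Let $\widetilde F$ correspond to a second data set $\widetilde\Xi$ in the ball. By \eqref{A1} and H\"older's inequality in time,
\begin{align*}
\|F(v)\|_{L^1_TU}&\les(R+\|v\|_{\mathcal X_T})^2,\\
\|F(v)-\widetilde F(\widetilde v)\|_{L^1_TU}&\les(R+\|v\|_{\mathcal X_T}+\|\widetilde v\|_{\mathcal X_T})\big(\|v-\widetilde v\|_{\mathcal X_T}+\|\Xi-\widetilde\Xi\|_T\big).
\end{align*}
For large $C_0$, the map $v\mapsto h+\I F(v)$ is therefore a $\frac12$-contraction of the unit ball of $\mathcal X_T$. As $h$ is linear in $\Xi$, the same bounds give the Lipschitz dependence. Finally, if two solutions in $\mathcal X_T$ agree up to time $t_1$, these bounds on $[t_1,t_1+\tau]$ show that they agree there too, with $\tau>0$ depending only on $R$ and their norms. This gives uniqueness in all of $\mathcal X_T$.
\end{proof}

\subsection{Proof of Theorems \ref{THM:wave} and \ref{THM:heat}}

Choose $\al<\be<\s<\frac\g2$, with $\s\le s$ in the wave case and $\s\ge-s$ in the heat case. Then $\vec u_0\in E$. By Proposition \ref{PROP:sto}, $\Xi_N=(\vec u_0,\Psi_N,Y_N,Z_N)$ converges almost surely to some $\Xi=(\vec u_0,\Psi,Y,Z)$ on the time interval $[0,1]$.

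The process $R(t)=1+\sup_N\|\Xi_N\|_t$ is finite, nondecreasing, and adapted to the completed filtration of the noise. It is continuous, because a uniformly convergent sequence of continuous paths is equicontinuous. Hence
\[
T=\inf\{t>0: C_0t^\theta R(t)^2\ge1\}\in(0,1]
\]
is a stopping time, and Proposition \ref{PROP:det} applies on $[0,T]$ to every $\Xi_N$ and to $\Xi$. Denote the solutions by $v_N$ and $v$, and the corresponding nonlinearities by $f_N$ and $f$. Then $v_N\to v$ in $\mathcal X_T$ and $f_N\to f$ in $L^1_TU$. Since $\Psi_N,Y_N\in\mathcal X_T$, the function $u_N=\Psi_N-Y_N+v_N$ is the unique solution of \eqref{EQN} in $\mathcal X_T$. The part $\Psi_N-Y_N$ converges in the required spaces by Proposition~\ref{PROP:sto}, so it remains to consider $v_N$.

In the wave case, $v_N=h+\I f_N$ converges in $C_TH^\s$. This proves Theorem \ref{THM:wave}.

In the heat case, given $\eps>0$, take $\al<\be'<\min(\s,\al+\eps)$. The sequences $\Psi_N$ and $Z_N$ converge in $C_T\CC^{-\be'}$, and $(v_N-Y_N)^2$ converges in $L^1_TL^\infty$. By Lemma \ref{LEM:prod} with $\be'$ in place of $\be$, it follows that $f_N$ converges in $L^1_T\CC^{-\be'}$. Hence
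\[
v_N-K(\cdot)u_0=\I f_N-K(\cdot)\Psi_N(0)
\]
converges in $C_T\CC^{-\al-\eps}$. Since $K(\cdot)u_0$ belongs to this space when $s>-\al-\eps$, Theorem~\ref{THM:heat} follows. \qed

\section{On the stochastic terms}\label{SEC:4}

In this section $T>0$ is deterministic, all times lie in $[0,T]$, and implicit constants may depend on $T$.

\subsection{The interaction of two modes}

By It\^o's isometry, $\E[\psi_k(t)\psi_\ell(t')]=\ind_{k+\ell=0}\,C_k(t,t')$, where
\begin{equation}\label{cov}
C_k(t,t')=\frac{\jb k^{2\al-2}}{8\pi^2}\rho_k(t,t')
\end{equation}
and
\[
\rho_k(t,t')=
\begin{cases}
(t\wedge t')\cos((t-t')\jb k)+\dfrac{\sin(|t-t'|\jb k)-\sin((t+t')\jb k)}{2\jb k}&\text{(wave)},\\[2mm]
e^{-|t-t'|\jb k^2}&\text{(heat)}.
\end{cases}
\]
In both cases,
\begin{equation}\label{three}
\int_0^TK_n(t)^2dt\les\jb n^{-2},\qquad
|C_k(t,t')|\les\jb k^{2\al-2},\qquad
\int_0^T|C_k(t,t')|\,dt'\les\jb k^{2\al-2\g}.
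\end{equation}
Only the last bound distinguishes the two equations: high modes decorrelate quickly in the heat case, but not in the wave case. Define
\[
w_{k,\ell}(t)={:}\psi_k(t)\psi_\ell(t){:}\,,\qquad
y_{k,\ell}(t)=\int_0^tK_{k+\ell}(t-r)w_{k,\ell}(r)\,dr .
\]
Both are symmetric in $k,\ell$. With all indices of length at most $N$, we have
\begin{equation}\label{series}
W_N=\sum_{k,\ell}w_{k,\ell}e_{k+\ell},\qquad
Y_N=\sum_{k,\ell}y_{k,\ell}e_{k+\ell},\qquad
Z_N=\sum_{k,\ell,m}y_{k,\ell}\psi_me_{k+\ell+m}.
\end{equation}
We call $(k,\ell,m)$ \emph{paired} if $m\in\{-k,-\ell\}$, and \emph{unpaired} otherwise.

\begin{lemma}\label{LEM:key}
The following hold at each time $t\in[0,T]$.

\textup{(i)} For all $k,\ell,m\in\Z^2$,
\begin{gather*}
\|\psi_k\|_2\les\jb k^{\al-1},\qquad \|w_{k,\ell}\|_2\les\jb k^{\al-1}\jb\ell^{\al-1},\\
\|y_{k,\ell}\|_2\les\jb{k+\ell}^{-1}\jb k^{\al-\g}\jb\ell^{\al-1},\qquad
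\|y_{k,\ell}\psi_m\|_2\les\|y_{k,\ell}\|_2\|\psi_m\|_2 .
\end{gather*}

\textup{(ii)} Let $(\zeta_j)$ be one of the families $(\psi_k)$, $(w_{k,\ell})$, $(y_{k,\ell})$, or $(y_{k,\ell}\psi_m)_{\textup{unpaired}}$. Then every finite linear combination satisfies $\|\sum_jc_j\zeta_j\|_2^2\le6\sum_j|c_j|^2\|\zeta_j\|_2^2$.
\end{lemma}

\begin{proof}
(i) By \eqref{wick},
$\E[w_{k,\ell}(r)\overline{w_{k,\ell}(r')}]=(1+\ind_{k=\ell})C_k(r,r')C_\ell(r,r')$.
The first two bounds now follow from \eqref{three}. For the third, the inequality $2|xy|\le x^2+y^2$ and the symmetry in $r,r'$ give
\begin{align*}
\|y_{k,\ell}(t)\|_2^2
&\le2\int_0^t\!\!\int_0^tK_{k+\ell}(t-r)^2\,|C_k(r,r')|\,|C_\ell(r,r')|\,dr'dr\\
&\les\jb{k+\ell}^{-2}\jb k^{2\al-2\g}\jb\ell^{2\al-2}.
\end{align*}
Here we used \eqref{three} to bound $C_\ell$ pointwise, then to integrate in $r'$, and then in $r$. The last bound follows from H\"older's inequality and hypercontractivity.

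(ii) For an unpaired triple, $w_{k,\ell}(r)\psi_m(t)={:}\psi_k(r)\psi_\ell(r)\psi_m(t){:}$. Thus each $\zeta_j$ is a Wick product of the modes listed in its index, or a time integral of such products against a deterministic kernel. By \eqref{wick}, two members of a family are orthogonal unless their indices are permutations of each other. Apply the Cauchy--Schwarz inequality within each class of at most six indices.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:sto}}

It suffices to treat a fixed $T$ and a fixed $0<\eps<\g-2\al$, with $\eps<1-2\al$ in the case of $W_N$. We apply Lemma \ref{LEM:conv} to the fields
\[
X_N=\jb\nabla^s\Psi_N,\quad \jb\nabla^sY_N,\quad \jb\nabla^sW_N,\quad \jb\nabla^sZ_N,
\]
where in each case $s$ is the regularity claimed in the proposition.

The bound \eqref{crude} only requires counting terms. By \eqref{cov}, $\|\psi_k(t)-\psi_k(t')\|_2\les\jb k|t-t'|^{1/2}$. Also $\|\dt y_{k,\ell}\|_2\les1$, since $|K_n(0)|+\|K_n'\|_{L^1(0,T)}\les1$. By H\"older's inequality and hypercontractivity, every coefficient in $\Psi_N$ and in \eqref{series} is then $O(1)$ in $L^2(\Omega)$, and $\frac12$-H\"older in time with constant $O(N)$. There are $O(N^6)$ terms. Since $s<2$, each factor $\jb n^se_n$ is $O(N^2)$ and has gradient $O(N^3)$. So \eqref{crude} holds with $A=9$.

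We turn to \eqref{rate}. Let $\dl=\frac\eps4$ and $a=\al+\dl<\frac\g2$. Every term of $X_M-X_N$ has an index of length greater than $N$. For such terms, the bounds of Lemma \ref{LEM:key}\,(i) gain a factor $N^{-\dl}$ when $\al$ is replaced by $a$. We use this and Lemma \ref{LEM:key}\,(ii) to bound
\[
\Sigma=N^{2\dl}\|X_M(t,x)-X_N(t,x)\|_2^2
\]
uniformly in $t$, $x$, and $M\ge N$.

\smallskip\noindent
$\bullet$ \textbf{Case 1:} $\Psi_N$. Here $s=-\al-\eps<-a$, and so
\begin{equation}\label{S1}
\Sigma\les\sum_n\jb n^{2s+2a-2}<\infty .
\end{equation}

\noindent
$\bullet$ \textbf{Case 2:} $Y_N$ and $W_N$. For $Y_N$ we have $0\le s<\g-2a$. By symmetry and Lemma~\ref{LEM:sum}\,(ii),
\[
\Sigma\les\sum_{|\ell|\le|k|}\jb{k+\ell}^{2s-2}\jb k^{2a-2\g}\jb\ell^{2a-2}<\infty .
\]
For $W_N$ we get the same sum with $(\g,s)$ replaced by $(1,s+1)$. It is finite because $0\le s+1<1-2a$.

\smallskip\noindent
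$\bullet$ \textbf{Case 3:} $Z_N$. Again $s=-\al-\eps<-a$. The contribution of the unpaired triples to $\Sigma$ is
\[
\les\sum_{|\ell|\le|k|}\jb{k+\ell}^{-2}\jb k^{2a-2\g}\jb\ell^{2a-2}\sum_m\jb m^{2a-2}\jb{k+\ell+m}^{2s}.
\]
The inner sum is bounded by Lemma \ref{LEM:sum}\,(i). The outer sum is then the one in Lemma~\ref{LEM:sum}\,(ii) with regularity $0$, so it is finite.

Write the paired part of $Z_M-Z_N$ as $\sum_nD_ne_n$. A paired triple with sum $n$ has the form $(k,n,-k)$ or $(n,k,-k)$. By the triangle inequality,
\[
N^\dl\|D_n\|_2\les\jb n^{a-1}\sum_k\jb{k+n}^{-1}\jb k^{a-\g}\jb k^{a-1}\les\jb n^{a-1}.
\]
The last step is Lemma \ref{LEM:sum}\,(i), which applies because $2a<\g$. For any $x_0\in\T^2$, the substitution $\psi_k\mapsto e^{ik\cdot x_0}\psi_k$ preserves the joint law of the modes and multiplies $D_n$ by $e^{in\cdot x_0}$. Hence the $D_n$ are mutually orthogonal in $L^2(\Omega)$, and their contribution to $\Sigma$ is bounded by the sum in \eqref{S1}.

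\smallskip
This proves \eqref{rate} in all cases. Lemma \ref{LEM:conv} and the bound $\|f\|_{\CC^s}\les\|\jb\nabla^sf\|_{L^\infty}$ complete the proof. \qed

\subsection{Divergence of the stochastic terms}

We now prove Proposition \ref{PROP:wave} and the remaining parts of Proposition \ref{PROP:heat}. Fix $0<t\le T$. Convergence in $C([0,T];\mathcal D'(\T^2))$ implies convergence of the spatial mean at time $t$. The spatial means of $W_N(t)$ and $Y_N(t)$ are real elements of $\mathcal H_2$. By Lemma \ref{LEM:div}, it suffices to show that their variances tend to infinity.

The mean of $W_N(r)$ is $M_N(r)=\sum_{|k|\le N}w_{k,-k}(r)$, and \eqref{wick} gives
\[
\E[M_N(r)M_N(r')]=2\sum_{|k|\le N}C_k(r,r')^2 .
\]
Since $C_k(t,t)\gtrsim_t\jb k^{2\al-2}$ for large $|k|$, we have $\E[M_N(t)^2]\to\infty$ when $\al\ge\frac12$. This settles the case of $W_N$.

The mean of $Y_N(t)$ is $\int_0^tK_0(t-r)M_N(r)\,dr$. Its variance is a positive constant times
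\begin{equation}\label{var}
\sum_{|k|\le N}\jb k^{4\al-2\g-2}J_k,\qquad
J_k=\jb k^{2\g-2}\int_0^t\!\!\int_0^tK_0(t-r)K_0(t-r')\rho_k(r,r')^2\,dr\,dr'.
\end{equation}
We claim that $J_k$ has a positive limit as $|k|\to\infty$. In the heat case, $\jb k^2e^{-2|r-r'|\jb k^2}$ is an approximate identity, so $J_k\to\int_0^te^{-2(t-r)}dr>0$. In the wave case,
\[
\rho_k(r,r')^2=\tfrac12(r\wedge r')^2\big(1+\cos(2(r-r')\jb k)\big)+O(\jb k^{-1}).
\]
The Riemann--Lebesgue lemma removes the cosine. Writing $\frac12(r\wedge r')^2=\int_0^{r\wedge r'}\tau\,d\tau$, we get
\[
J_k\longrightarrow\int_0^t\tau\Big(\int_\tau^t\sin(t-r)\,dr\Big)^2d\tau>0 .
\]
Hence the sum in \eqref{var} tends to infinity exactly when $4\al-2\g\ge0$, that is, when $\al\ge\frac\g2$. This proves Propositions \ref{PROP:wave} and \ref{PROP:heat}, and with them Theorem \ref{THM:1}. \qed

\begin{remark}
In the heat case, \cite{OO} also uses the stationary second order term, in which the integral defining $Y_N$ starts at $-\infty$. Proposition \ref{PROP:heat}\,(ii) holds for this term with the same proof. Indeed, \eqref{three} and the bound on $\|K_n'\|_{L^1}$ remain true on infinite time intervals, and the limit of $J_k$ becomes $\frac12$.
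\end{remark}

\end{document}
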